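\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\makeatletter
\let\c@equation\c@thm
\makeatother
\renewcommand{\theequation}{\thethm}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZCW}{\mathcal{Z}_{\mathcal{C},\mathcal{W}}}
\newcommand{\Cat}{\mathsf{Cat}_{\infty}}
\newcommand{\An}{\mathsf{An}}
\newcommand{\Del}{\mathbf{\Delta}}
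\newcommand{\Zig}{\mathrm{Zig}}
\newcommand{\Hamm}{\mathrm{Hamm}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\codom}{codom}

\begin{document}
\title{Hammock localization via retracts and necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arakawa and Cnossen identified the Segalification of the relative Rezk nerve with a simplicial anima of zig-zags, whose mapping animae are given by the hammock formula of Dwyer and Kan.
We give a simpler proof of their theorem, for arbitrary relative $\infty$-categories.
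A single retract argument yields both the Segal condition and the hammock formula.
The universal property reduces to the inclusion of a necklace into a simplex.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A morphism in a localization $\cC[\cW^{-1}]$ is represented by a zig-zag in $\cC$ whose backward arrows belong to $\cW$.
For $1$-categories, Dwyer and Kan \cite{DK80} showed that zig-zags also account for the higher homotopy of the localization: its mapping animae are assembled from categories of zig-zags.

A second presentation of $\cC[\cW^{-1}]$ makes no mention of zig-zags.
The \emph{relative Rezk nerve} of a relative $\infty$-category $(\cC,\cW)$ is the simplicial anima
\[
\N^{\rel}(\cC,\cW)\colon[n]\longmapsto\abs{\Fun([n],\cC)\times_{\cC^{n+1}}\cW^{n+1}},
\]
and Mazel-Gee \cite{MG19} proved that its associated $\infty$-category is $\cC[\cW^{-1}]$.
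Arakawa and Cnossen \cite{AC26a} recently linked the two presentations by means of a simplicial anima $\ZCW$ whose $n$-simplices are strings of $n$ composable zig-zags.
The purpose of this note is to give a simpler proof of their main result:

\begin{introthm}[Arakawa--Cnossen; Theorem \ref{thm:main}]\label{thm:A}
The simplicial anima $\ZCW$ is Segal, its mapping animae are the hammock animae $\Hamm_{\cC,\cW}(x,y)$, and it is the Segalification of $\N^{\rel}(\cC,\cW)$.
\end{introthm}

Together with Mazel-Gee's theorem, this gives the hammock formula:

\begin{introcor}[Arakawa--Cnossen; Corollary \ref{cor:loc}]\label{cor:B}
For all $x,y\in\cC$, there is an equivalence $\Hamm_{\cC,\cW}(x,y)\simeq\cC[\cW^{-1}](x,y)$.
\end{introcor}

Our proof consists of two independent observations.

The first concerns the functor to $\cW\times\cW$ that records the endpoints of a zig-zag.
Adding an arrow at each end of the shape turns this functor into a cartesian or a cocartesian fibration, depending on the directions we choose.
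A colimit over all shapes is a retract of the colimit over the shapes extended in either way, so we may use both kinds of fibration at once.
This is just what Quillen's Theorem B requires.
The Segal condition and the description of the mapping animae are two cases of the resulting base change formula.

The second is that the definition of $\ZCW$ applies to any presheaf $P$ on the ordinary category of shapes, and preserves colimits in $P$.
If $P$ is representable, the result is a simplex, in which the purely forward and purely backward shapes span a necklace.
Hence, for every $P$, the result is obtained up to Segalification by gluing a forward part to a backward part along their vertices.
For $\ZCW$, the forward part is the relative Rezk nerve, and the backward part is constant.

\subsection*{Related work}

The statements above and the definitions behind them are taken from \cite{AC26a}, which builds on \cite{DK80,MG18}.
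There, the Segal condition and the mapping animae are treated separately, by constructing homotopy inverses from explicit transformations of zig-zags \cite[\S\S1.2--1.3]{AC26a}.
The universal property is derived from these two results, Mazel-Gee's theorem, and a four-step normal form argument that computes the hammock animae of the shapes themselves \cite[\S1.4]{AC26a}.
The present proof needs neither the homotopy inverses nor the normal forms, and Mazel-Gee's theorem enters only in Corollary \ref{cor:B}.

Several of our tools do come from \cite{AC26a}: Theorem B, the fibration properties of the endpoint functors, and the extension of shapes by outer arrows.
A retraction like ours occurs in their treatment of fractions \cite[\S2]{AC26a}, which follows \cite[\S6]{DK80}.
They also reduce to representable presheaves, but over an auxiliary $\infty$-category whose mapping animae are realizations of categories of zig-zags.
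Working over the ordinary category of shapes, and keeping the backward part in the statement, is what makes the representable case elementary.

The form of Theorem B that we use is essentially Rezk's criterion for realization fibrations \cite{Rez14}; see \cite{Ste19} for the principle that a functor which is both a cartesian and a cocartesian fibration is a realization fibration.
Necklaces were introduced by Dugger and Spivak \cite{DS11}.
Barkan and Steinebrunner \cite{BS23} used them to give a general formula for Segalification, which we will not need.
The idea of generating zig-zags by gluing a forward and a backward object appears in Williams's weave double category (see the discussion in \cite{CSZ25}) and in work of Riva and Rovelli \cite{RR25}.
Finally, Abell\'an \cite{Abe26} derives a relative of Corollary \ref{cor:B}, with a sequential colimit over alternating zig-zags, from a theory of free bifibrations of $(\infty,2)$-categories.

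\subsection*{Organization of the paper}

Section \ref{sec:main} recalls the definitions and proves Theorem \ref{thm:A} and Corollary \ref{cor:B}.
Appendix \ref{app:B} proves the version of Theorem B of Quillen that is used there.

\subsection*{Notation and conventions}

The $\infty$-categories of small $\infty$-categories and of animae are denoted by $\Cat$ and $\An$.
A \emph{relative $\infty$-category} $(\cC,\cW)$ consists of $\cC\in\Cat$ and a subcategory $\cW$ containing all equivalences.
The \emph{realization} $\abs{-}\colon\Cat\to\An$ is left adjoint to the inclusion.
It preserves finite products and inverts every functor that has an adjoint.
It is computed by $\abs{\cK}\simeq\colim_{\Del^{\op}}\N(\cK)$, where $\N(\cK)_n=\Map([n],\cK)$ is the Rezk nerve.

A map of simplicial animae is a \emph{Segal equivalence} if $\Map(-,X)$ inverts it for every Segal anima $X$.
Such maps are closed under colimits.
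A \emph{Segalification} is a Segal equivalence with Segal target.

\subsection*{AI disclosure}
This note was written by an AI model (Claude).

\section{Zig-zags and Segalification}\label{sec:main}

We fix a relative $\infty$-category $(\cC,\cW)$.
After stating the theorem in Subsection \ref{subsec:setup}, we develop the two observations from the introduction in Subsections \ref{subsec:retract} and \ref{subsec:necklace}, and combine them in Subsection \ref{subsec:end}.

\subsection{Setup and statement of the theorem}\label{subsec:setup}

We recall the constructions of \cite[\S1.1]{AC26a}, allowing an arbitrary presheaf as input.

\begin{defn}
A \emph{shape} of length $m\geq0$ has vertices $0,\dots,m$ and, for each $1\leq i\leq m$, either a \emph{forward} arrow $i-1\to i$ or a \emph{backward} arrow $i-1\leftarrow i$.
We view it as the free category on these arrows, with weak equivalences generated by the backward ones.
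Shapes form a category $\Zig$, whose morphisms are the relative functors that are weakly increasing on vertices.
Equivalently, a morphism is a weakly increasing map $\phi$ of vertices such that, for each $i$, all arrows between $\phi(i-1)$ and $\phi(i)$ point in the same direction as the arrow between $i-1$ and $i$.

The morphisms that preserve the first and the last vertex form a subcategory $\Zig_{\partial}$, which is monoidal under concatenation $(Z,Y)\mapsto ZY$.
We denote by $[n]$ and $[-n]$ the shapes of length $n$ with only forward and only backward arrows, respectively.
The unit $[0]$ is a terminal object of $\Zig_{\partial}$.
\end{defn}

\begin{defn}
Let $\pi\colon\int\Zig_{\partial}^{\bullet}\to\Del$ be the cartesian fibration encoding this monoidal structure.
Its fiber over $[n]$ is $\Zig_{\partial}^{n}$, and a morphism $(Z_1,\dots,Z_n)\to(Y_1,\dots,Y_m)$ over $u\colon[n]\to[m]$ is a family of morphisms $Z_i\to Y_{u(i-1)+1}\cdots Y_{u(i)}$ in $\Zig_{\partial}$.
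For $0\leq i\leq n$, the $i$th \emph{joint} of $Z_1\cdots Z_n$ is the last vertex of its initial segment $Z_1\cdots Z_i$.
Concatenation is a functor $c\colon\int\Zig_{\partial}^{\bullet}\to\Zig$, and the image of a morphism over $u$ carries the $i$th joint to the $u(i)$th joint.

For $P\in\PSh(\Zig)$, we define a simplicial anima $\cZ(P)=\pi_{!}c^{*}P$, where $\pi_!$ is left Kan extension along $\pi^{\op}$.
Left Kan extensions along cocartesian fibrations are computed fiberwise \cite[Tag 02ZM]{Ker}, so
\begin{equation}\label{eq:ZP}
\cZ(P)_n\simeq\colim_{(Z_1,\dots,Z_n)\in(\Zig_{\partial}^{n})^{\op}}P(Z_1\cdots Z_n).
\end{equation}
The functor $\pi$ has sections $[n]\mapsto([1],\dots,[1])$ and $[n]\mapsto([-1],\dots,[-1])$.
Restricting the unit $c^*P\to\pi^*\cZ(P)$ along them, we obtain maps of simplicial animae
\[
\gamma^{\pm}\colon P^{\pm}\to\cZ(P),\qquad\text{where }P^{\pm}_n=P([\pm n]).
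\]
In degree $0$, both are the identity of $P([0])$.
\end{defn}

\begin{defn}
For a shape $Z$, let $\cD_Z\subset\Fun(Z,\cC)$ be the subcategory of functors sending the backward arrows into $\cW$, and of natural transformations with components in $\cW$.
(This is $\Zig_Z(\cC,\cW)$ in \cite{AC26a}.)
The presheaf $P_{\cC,\cW}\colon Z\mapsto\abs{\cD_Z}$ satisfies $P_{\cC,\cW}^{+}=\N^{\rel}(\cC,\cW)$, and we set
\[
\ZCW=\cZ(P_{\cC,\cW}),\qquad
\gamma_{\cC,\cW}=\gamma^{+}\colon\N^{\rel}(\cC,\cW)\to\ZCW.
\]
Evaluation at the endpoints gives functors $(\dom,\codom)\colon\cD_Z\to\cW^2$, natural in $Z\in\Zig_{\partial}^{\op}$.
For $x,y\in\cC$, the \emph{hammock anima} and the \emph{mapping anima} of $\ZCW$ are
\begin{align*}
\Hamm_{\cC,\cW}(x,y)&=\colim_{Z\in\Zig_{\partial}^{\op}}\abs{\{(x,y)\}\times_{\cW^2}\cD_Z},\\
\ZCW(x,y)&=\{(x,y)\}\times_{\abs{\cW}^2}(\ZCW)_1.
\end{align*}
The projections to $\cD_Z$ induce a canonical map from the former to the latter.
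\end{defn}

Since shapes are freely generated by their arrows, also as $\infty$-categories, we have
\begin{equation}\label{eq:D}
\begin{gathered}
\cD_{ZY}\simeq\cD_Z\times_{\cW}\cD_Y,\\
\cD_{[1]}\simeq\cW\times_{\cC}\Fun([1],\cC)\times_{\cC}\cW,\qquad
\cD_{[-n]}\simeq\Fun([n]^{\op},\cW).
\end{gathered}
\end{equation}

The precise form of Theorem \ref{thm:A} is as follows.

\begin{thm}[{\cite[Theorem 1.9]{AC26a}}]\label{thm:main}
For every relative $\infty$-category $(\cC,\cW)$:
\begin{enumerate}
\item $\ZCW$ satisfies the Segal condition.
\item The canonical map $\Hamm_{\cC,\cW}(x,y)\to\ZCW(x,y)$ is an equivalence for all $x,y\in\cC$.
\item $\gamma_{\cC,\cW}\colon\N^{\rel}(\cC,\cW)\to\ZCW$ is a Segalification.
\end{enumerate}
\end{thm}

\subsection{The Segal condition and the mapping animae}\label{subsec:retract}

This subsection proves a base change formula (Proposition \ref{prop:basechange}) and reads off parts (1) and (2) from it.

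\begin{lem}\label{lem:fib}
For every shape $Z$, the endpoint functor $\cD_{[1]Z[-1]}\to\cW^2$ is a cartesian fibration, and $\cD_{[-1]Z[1]}\to\cW^2$ is a cocartesian fibration.
\end{lem}

\begin{proof}
Zig-zags of these two shapes have the form
\[
x\to a\ \cdots\ b\xleftarrow{\sim}y
\qquad\text{and}\qquad
x\xleftarrow{\sim}a\ \cdots\ b\to y.
\]
So they consist of a zig-zag of shape $Z$ together with a morphism $(x,y)\to(a,b)$ in $\cC\times\cW$, respectively $(a,b)\to(x,y)$ in $\cW\times\cC$.
More precisely, \eqref{eq:D} gives
\begin{align*}
\cD_{[1]Z[-1]}&\simeq\cW^2\times_{\cC\times\cW}\Fun([1],\cC\times\cW)\times_{\cC\times\cW}\cD_Z,\\
\cD_{[-1]Z[1]}&\simeq\cD_Z\times_{\cW\times\cC}\Fun([1],\cW\times\cC)\times_{\cW\times\cC}\cW^2.
\end{align*}
A comma $\infty$-category is a cartesian fibration over its first factor and a cocartesian fibration over its last factor, by \cite[Corollary 2.4.7.12]{HTT} and its dual.
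\end{proof}

\begin{prop}\label{prop:basechange}
For every functor $\cK\to\cW^2$ in $\Cat$, the canonical map
\[
\colim_{Z\in\Zig_{\partial}^{\op}}\abs{\cK\times_{\cW^2}\cD_Z}\longrightarrow\abs{\cK}\times_{\abs{\cW}^2}(\ZCW)_1
\]
is an equivalence.
\end{prop}

\begin{proof}
Denote the source by $H(\cK)$, so that $H(\cW^2)=(\ZCW)_1$.
By Quillen's Theorem B in the form of Proposition \ref{prop:B}, it is enough to show that, for every functor $[k]\to\cW^2$, the maps $H(\{0\})\to H([k])$ and $H(\{k\})\to H([k])$ are equivalences.

The first map is the colimit of the diagram of arrows
\[
F\colon\Zig_{\partial}^{\op}\to\Fun([1],\An),\qquad
F(Z)=\bigl(\abs{\{0\}\times_{\cW^2}\cD_Z}\to\abs{[k]\times_{\cW^2}\cD_Z}\bigr).
\]
Let $e$ be the endofunctor $Z\mapsto[1]Z[-1]$ of $\Zig_{\partial}^{\op}$.
By Lemma \ref{lem:fib}, the projection $[k]\times_{\cW^2}\cD_{e(Z)}\to[k]$ is a cartesian fibration.
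Cartesian transport to the initial object $0$ is right adjoint to the inclusion of the fiber over $0$.
Thus every arrow $F(e(Z))$ is an equivalence, and so is $\colim Fe$.

The maps $[\pm1]\to[0]$ in $\Zig_{\partial}$ induce a natural transformation $\eta\colon\id\to e$ of endofunctors of $\Zig_{\partial}^{\op}$.
If $\lambda$ is the colimit cocone of $F$, naturality gives $\lambda e\circ F\eta\simeq\lambda$.
In other words, the composite
\[
\colim F\xrightarrow{\ F\eta\ }\colim Fe\xrightarrow{\ \lambda e\ }\colim F
\]
is the identity.
So the arrow $\colim F$ is a retract of an equivalence, and is therefore an equivalence.

For the second map, replace $\{0\}$ by $\{k\}$ and take $e(Z)=[-1]Z[1]$.
The projection to $[k]$ is then a cocartesian fibration, so the inclusion of the fiber over the terminal object $k$ has a left adjoint.
The retract argument is unchanged.
\end{proof}

\begin{cor}\label{cor:segal}
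The maps $\Hamm_{\cC,\cW}(x,y)\to\ZCW(x,y)$ are equivalences, and $\ZCW$ is Segal.
\end{cor}

\begin{proof}
The first claim is Proposition \ref{prop:basechange} for $\cK=\{(x,y)\}$.

For the second, let $Y$ be a shape and apply the proposition to the functor $\id\times\dom\colon\cW\times\cD_Y\to\cW^2$.
By \eqref{eq:D}, the pullback of $\cD_Z$ along this functor is $\cD_{ZY}$.
Hence restriction to $Z$ and to $Y$ induces an equivalence
\[
\colim_{Z\in\Zig_{\partial}^{\op}}\abs{\cD_{ZY}}\xrightarrow{\ \simeq\ }(\ZCW)_1\times_{\abs{\cW}}\abs{\cD_Y},
\]
natural in $Y\in\Zig_{\partial}^{\op}$.
Given $n\geq2$, put $Y=Z_2\cdots Z_n$ and pass to the colimit over $(Z_2,\dots,Z_n)$.
By \eqref{eq:ZP} and the universality of colimits in $\An$, the resulting equivalence is the map
\[
(\ZCW)_n\to(\ZCW)_1\times_{(\ZCW)_0}(\ZCW)_{n-1}
\]
induced by $\{0,1\},\{1,\dots,n\}\subset[n]$.
The Segal condition follows by induction on $n$.
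\end{proof}

\subsection{The comparison map is a Segal equivalence}\label{subsec:necklace}

This subsection is independent of the previous one.
Let $P\in\PSh(\Zig)$, and write $P^{0}$ for the constant simplicial anima with value $P([0])$.
A map $P^0\to X$ of simplicial animae is the same as a map $P([0])\to X_0$.
The identity of $P([0])$ therefore determines a commutative square, natural in $P$:
\[
\begin{tikzcd}
P^{0}\arrow[r]\arrow[d] & P^{-}\arrow[d,"\gamma^{-}"]\\
P^{+}\arrow[r,"\gamma^{+}"'] & \cZ(P).
\end{tikzcd}
\]

\begin{prop}\label{prop:necklace}
For every $P\in\PSh(\Zig)$, the induced map
\[
\theta_P\colon P^{+}\amalg_{P^{0}}P^{-}\to\cZ(P)
\]
is a Segal equivalence.
\end{prop}

\begin{proof}
Both sides preserve colimits in $P$, so we may assume that $P=\Hom_{\Zig}(-,Y)$ for a shape $Y$, say of length $m$.
For vertices $a\leq b$, let $Y_{a,b}$ be the part of $Y$ between $a$ and $b$, regarded as a shape.

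We first identify the target.
Sending a morphism to its values on the joints defines a map of sets
\[
\Hom_{\Zig}(Z_1\cdots Z_n,Y)\to\Hom_{\Del}([n],[m]).
\]
These maps form a natural transformation $c^*P\to\pi^*\Delta^m$, and hence give a map $\cZ(P)\to\Delta^m$.
A morphism with prescribed values $a_0\leq\dots\leq a_n$ on the joints is the same as an element of
\[
\prod_{i=1}^{n}\Hom_{\Zig_{\partial}}(Z_i,Y_{a_{i-1},a_i}).
\]
As a functor of $(Z_1,\dots,Z_n)$, this is a representable presheaf on $\Zig_{\partial}^n$, so its colimit is contractible.
By \eqref{eq:ZP}, all fibers of $\cZ(P)_n\to\Delta^m_n$ are contractible.
Thus $\cZ(P)\simeq\Delta^m$.

Next, we identify the source.
Under this equivalence, $\gamma^{\pm}$ sends a morphism $[\pm n]\to Y$ to its underlying map of vertices.
So $P^{+}$ is the simplicial subset of $\Delta^m$ consisting of those $a_0\leq\dots\leq a_n$ for which $Y_{a_0,a_n}$ has only forward arrows, and likewise for $P^{-}$ with backward arrows.
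The intersection of the two consists of the simplices with $a_0=a_n$, and so equals $P^0$.
The pushout is therefore the union $P^+\cup P^-$.
If the maximal strings of equally directed arrows in $Y$ have lengths $m_1,\dots,m_r$, then $\theta_P$ is the inclusion of the necklace
\[
\Delta^{m_1}\amalg_{\Delta^0}\cdots\amalg_{\Delta^0}\Delta^{m_r}\subset\Delta^m.
\]
(For $m=0$, it is the identity of $\Delta^0$.)
Mapping into a Segal anima $X$ yields $X_m\to X_{m_1}\times_{X_0}\cdots\times_{X_0}X_{m_r}$, which is an equivalence by the Segal condition.
\end{proof}

\begin{cor}\label{cor:gamma}
The map $\gamma_{\cC,\cW}$ is a Segal equivalence.
\end{cor}

\begin{proof}
Take $P=P_{\cC,\cW}$.
In degree $n$, the map $P^0\to P^-$ is the realization of the diagonal $\cW\to\Fun([n]^{\op},\cW)$.
The diagonal has a right adjoint, namely evaluation at the initial object, so $P^0\to P^-$ is an equivalence.
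Hence so is its cobase change $P^+\to P^+\amalg_{P^0}P^-$.
The composite of the latter with $\theta_P$ is $\gamma_{\cC,\cW}$, and Proposition \ref{prop:necklace} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:end}

Corollary \ref{cor:segal} gives parts (1) and (2).
By Corollary \ref{cor:gamma} and part (1), the map $\gamma_{\cC,\cW}$ is a Segal equivalence with Segal target, which is part (3).\qed

\medskip

It remains to pass to the localization, which we do as in \cite{AC26a}.
Let $\ac\colon\PSh(\Del)\to\Cat$ be the left adjoint of the Rezk nerve.
We quote two results, neither of which was used above.
Mazel-Gee's theorem states that the canonical functor $\cC\to\ac(\N^{\rel}(\cC,\cW))$ is a localization at $\cW$; see \cite[Theorem 3.8]{MG19}, or \cite{AC26b} for a short proof.
Rezk's theorem \cite[Theorem 7.7]{Rez01} implies that, for a Segal anima $X$, the unit $X\to\N(\ac X)$ induces equivalences on mapping animae.

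\begin{cor}\label{cor:loc}
There are equivalences $\ac(\ZCW)\simeq\cC[\cW^{-1}]$ and, for all $x,y\in\cC$,
\[
\Hamm_{\cC,\cW}(x,y)\simeq\ZCW(x,y)\simeq\cC[\cW^{-1}](x,y).
\]
\end{cor}

\begin{proof}
Rezk nerves are Segal, so $\ac$ inverts Segal equivalences.
The first claim thus follows from Theorem \ref{thm:main}(3) and Mazel-Gee's theorem.
The second then follows from parts (1) and (2) and Rezk's theorem.
\end{proof}

\appendix

\section{Quillen's Theorem B for diagrams}\label{app:B}

The following statement is a version of Rezk's criterion \cite{Rez14}.
We deduce it from the universality of colimits in presheaf $\infty$-categories and from \emph{descent} in $\An$: if all naturality squares of a transformation $X\to X'$ of diagrams $J\to\An$ are cartesian, then $X(j)\simeq X'(j)\times_{\colim X'}\colim X$ for every $j\in J$ \cite[Theorem 6.1.3.9 and Proposition 6.1.3.10]{HTT}.

\begin{prop}\label{prop:B}
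Let $(\cE_i)_{i\in I}$ be a small diagram in $(\Cat)_{/\cB}$.
For $\cK\in(\Cat)_{/\cB}$, put
\[
H(\cK)=\colim_{i\in I}\abs{\cK\times_{\cB}\cE_i}.
\]
Assume that, for every functor $[k]\to\cB$, the maps $H(\{0\})\to H([k])\leftarrow H(\{k\})$ are equivalences.
Then $H(\cK)\to\abs{\cK}\times_{\abs{\cB}}H(\cB)$ is an equivalence for every $\cK$.
\end{prop}

\begin{proof}
By two-out-of-three, $H$ inverts each map $u\colon[j]\to[k]$ over $\cB$ that preserves the first vertex or preserves the last vertex.
An arbitrary $u$ is a composite $[j]\to[u(j)]\subset[k]$ of two such maps, so $H$ inverts every $u$.

The presheaf $\N(\cK)$ is the colimit of the representables $\N([k])$, indexed by the $\infty$-category of simplices $[k]\to\cK$.
Pulling back along $\N(\cE_i)\to\N(\cB)$ preserves this colimit, and $\N$ preserves pullbacks.
Taking colimits over $\Del^{\op}$ and over $I$, we find
\[
H(\cK)\simeq\colim_{[k]\to\cK}H([k]),\qquad\text{and likewise}\qquad\abs{\cK}\simeq\colim_{[k]\to\cK}\abs{[k]}.
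\]
Both diagrams send all morphisms to equivalences, so the naturality squares of $H([k])\to\abs{[k]}$ are cartesian.
By descent, for each object $x\in\cK$, the canonical map from $H(\{x\})$ to the fiber of $H(\cK)\to\abs{\cK}$ over $x$ is an equivalence.

The same holds for $\cB$ and the image of $x$ in $\cB$.
Hence the map in the statement is an equivalence on fibers over each object of $\cK$.
This suffices, since every component of $\abs{\cK}$ contains such an object.
\end{proof}

\end{document}
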